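\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=33truemm,right=33truemm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\slope}{slope}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bK}{\mathbb{K}}
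\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Forbidden Slopes for Modifying Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $3$-fold flops, and for quotients of quasi-symmetric representations, every generic $B$-field determines a tilting bundle, or window. Beyond these cases line bundles are known not to suffice, which leaves the question of whether bundles of higher rank always do. We show that they do not. If $M$ is a modifying module of any rank on the toric hypersurface $x_1\cdots x_n=y_1\cdots y_n$, we prove that its slope $B=c_1(M)/\rk M$ satisfies an explicit inequality, which fails whenever $n\geq 64$ and $(\exp 2\pi\sqrt{-1}B_{ij})$ is a Hadamard matrix. For large $n$, the $B$-fields that admit a window have exponentially small measure. As an application, we construct a Gorenstein terminal variety with a Brauer class, unramified on the smooth locus, that contains no Cohen--Macaulay maximal order.
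\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a normal Gorenstein domain. A non-zero reflexive $R$-module $M$ is \emph{modifying} if $\End_R(M)$ is Cohen--Macaulay \cite{IW1}. Noncommutative crepant resolutions (NCCRs) are built from such modules, and every tilting bundle on a crepant resolution gives rise to one. The first invariant of $M$ is
\[
\slope(M):=c_1(M)/\rk M\in\Cl(R)_{\bQ}.
\]
Twisting by rank one modules translates this by $\Cl(R)$, so the set of slopes is really a subset of the torus of \emph{$B$-fields} $\Cl(R)_{\bR}/\Cl(R)$. This paper is about the size of that subset.

\subsection{Windows and Alcoves}
In the well-understood cases, there are modifying modules everywhere. For a complete local isolated cDV singularity, Iyama--Wemyss \cite{IW2} show that maximal modifying modules correspond to the alcoves of a periodic hyperplane arrangement, and these alcoves fill the whole space. Tomonaga \cite{Tom} obtains a similar picture for the hypersurfaces $uv=f$ of any dimension. For quotients of quasi-symmetric representations, \v{S}penko--Van den Bergh \cite{SV1} and Halpern-Leistner--Sam \cite{HLS} attach a \emph{window} to every chamber of a periodic arrangement. This is a collection of vector bundles obeying all of the grade restriction rules of \cite{HHP} at once, and neighbouring windows are related by mutations \cite{HH}.

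Without quasi-symmetry, the construction breaks down already for tori, because there are too few line bundles \cite{SV1,Ef}. In examples this has been repaired by adding bundles of higher rank \cite{SV2,HN}, and the question is whether it can always be repaired in that way.

To make this precise, suppose that $R$ is toric, Gorenstein and terminal. Its singularities in codimension three are ordinary double points, and restriction to each one gives a homomorphism $\Cl(R)\to\bZ$. The hyperplanes on which one of these takes an integer value are the \emph{walls}, and they divide $\Cl(R)_{\bR}$ into open \emph{alcoves}. An alcove singles out two consecutive integers, and so an NCCR, at each of the double points. A window for that alcove must extend these local choices, which forces its slope into the closure of the alcove.

\begin{prob}\label{problem}
Is every point of $\Cl(R)_{\bQ}$ the slope of a modifying module? Failing that, does the closure of every alcove contain such a slope?
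\end{prob}

We do not know of a printed formulation in exactly these terms. The second question is the weakest form of the existence problem for windows, since it allows any rank and requires neither generation nor finite global dimension.

\subsection{Main Results}
We answer both questions in the negative, using the rings
\[
R=R_n:=\bC[x_1,\dots,x_n,y_1,\dots,y_n]/(x_1\cdots x_n-y_1\cdots y_n).
\]
These are toric and have small resolutions. A point of $\Cl(R)_{\bR}$ is represented by a real $n\times n$ matrix $B$, whose entry $B_{ij}$ is the coefficient of the divisor $x_i=y_j=0$. Write $\ee(t):=\exp(2\pi\sqrt{-1}\,t)$, and set
\begin{equation}\label{eta}
\eta(B):=\frac{1}{n^2}\sum_{i,k}\Bigl|\frac1n\sum_{j}\ee(B_{ij}-B_{kj})\Bigr|.
\end{equation}
This descends to the torus $\bT_n:=\Cl(R)_{\bR}/\Cl(R)$. Its minimum value is $1/n$, attained exactly when $(\ee(B_{ij}))$ is a complex Hadamard matrix, that is, has orthogonal rows.

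\begin{thm}[\ref{main}]\label{main intro}
If $M$ is a modifying module over $R_n$, or over its completion at the origin, then $\eta(\slope(M))>1/64$. In particular, for $n\geq 64$ no modifying module has slope $B_{ij}=ij/n$.
\end{thm}

This failure is typical, and it affects entire alcoves.

\begin{thm}[\ref{empty}]\label{empty intro}
There is a constant $c>0$ such that, for all large $n$, the alcoves whose closure contains the slope of a modifying $R_n$-module cover a subset of $\bT_n$ of Haar measure at most $\exp(-cn^2)$.
\end{thm}

On a toric crepant resolution of $\Spec R$, each family of double points is replaced by a family of rational curves $C$, which we call the \emph{flopping curves}. We say that a vector bundle $\cV$ is \emph{grade restricted at $B$} if, for every flopping curve $C$, each summand $\cO_C(k)$ of $\cV|_C$ satisfies $|k-B\cdot C|<1$.

\begin{cor}[\ref{no windows}]
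For all large $n$, and all $B$ outside a set of measure $\exp(-cn^2)$, no toric crepant resolution of $\Spec R_n$ carries a non-zero vector bundle $\cV$ which is grade restricted at $B$ and satisfies $\Ext^{>0}(\cV,\cV)=0$.
\end{cor}

These results do not decide Van den Bergh's conjecture that every Gorenstein affine toric variety has an NCCR \cite{VdB}, since that asks only for one suitable module. They do rule out any proof of it which produces a window from an arbitrary generic $B$-field.

\subsection{Results on Maximal Orders}
Terminal singularities in characteristic zero are Cohen--Macaulay, by Elkik \cite{El}. The minimal model program extends to varieties equipped with a Brauer class \cite{C+}, and there the role of the structure sheaf is played by a maximal order. It is thus natural to ask whether, in the terminal case, this order can be chosen Cohen--Macaulay. On surfaces this is automatic, and for an unramified class on a smooth affine variety there is even an Azumaya algebra \cite{G}. By using monodromy to force a Hadamard slope, we show that it fails in general.

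\begin{thm}[\ref{orders}]
There is a complex affine variety $Y$ with terminal hypersurface singularities, and a class $\alpha\in\operatorname{Br}\bC(Y)$ unramified on the smooth locus, such that no central simple algebra of class $\alpha$ contains a Cohen--Macaulay maximal $\cO(Y)$-order.
\end{thm}

\subsection{Method}
The strategy is to trap a discriminant between an upper bound coming from cohomology vanishing and a lower bound of Bogomolov type, as in the work of Dr\'ezet--Le Potier \cite{DLP}. We follow Klyachko \cite{K1,K2} and Totaro \cite{Tot} in encoding a toric sheaf first by filtrations, and then by Hermitian operators. The Cohen--Macaulay condition then says that these operators are close to depending linearly on the rays of the fan. The new step is the lower bound. Differences of the operators are averages of operators with \emph{integer} spectrum, and when $\eta(B)$ is small this forces a rounding error larger than the upper bound allows. Neither estimate depends on the rank.

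\subsection*{Conventions}
Modules are finitely generated, and $n\geq2$. The symbol $\bE$ with subscripts denotes the average over the indices shown, each running independently through $\bZ/n$. Means, variances and covariances of finite lists are taken with equal weights.

\section{Modifying Modules via Filtrations}

This section reduces the study of modifying $R$-modules to linear algebra, and computes the one Chern number that will be needed.

\subsection{The Hypersurface}\label{hypersurface}
Set $X:=\Spec R$, of dimension $2n-1$, and let $\Xi$ be the lattice of Laurent monomials $\chi^m=x^ay^b$ in the fraction field of $R$. For $v=(i,j)$, the order of $\chi^m$ along the divisor $D_v:=\{x_i=y_j=0\}$ is $\langle m,v\rangle:=a_i+b_j$, and $R$ is spanned by the $\chi^m$ for which all $\langle m,v\rangle\geq0$. Thus $X$ is the toric variety of the cone over a product of two $(n-1)$-simplices, and
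\[
\Cl(R)=\bZ^{n\times n}/\{(a_i+b_j)_{ij}\}\cong\bZ^{(n-1)^2}.
\]
A unimodular triangulation of the product gives a small resolution, so $X$ is terminal.

The singular locus is the union of the subspaces $x_i=x_k=y_j=y_l=0$ with $i\neq k$ and $j\neq l$. It has codimension three, and the walls are the hyperplanes on which some
\begin{equation}\label{minor}
B_{ij}-B_{kj}-B_{il}+B_{kl}\qquad(i\neq k,\ j\neq l)
\end{equation}
is an integer. Distinct indices $v,w$ are \emph{adjacent}, written $v\sim w$, if they lie in the same row or the same column. Sums over $v\sim w$ are always over unordered pairs.

\subsection{Gradings}
Write $\widehat R$ for the completion at the origin, with maximal ideal $\m$. As $R$ is positively graded, $\Cl(R)\to\Cl(\widehat R)$ is injective \cite[\S6, \S10]{F}, and we treat it as an inclusion. The following is a version for tori of the fact that rigid modules are gradable \cite{KMV}.

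\begin{prop}\label{gradable}
Every modifying $\widehat R$-module is the completion of a $\Xi$-graded modifying $R$-module. In particular, the slope of a modifying module over $R$ or $\widehat R$ is also the slope of a $\Xi$-graded one.
\end{prop}
\begin{proof}
Let $M$ be a modifying $\widehat R$-module, and let $U\subset\Spec\widehat R$ be the regular locus. On $U$ the sheaf $\sEnd(M)$ is locally free, and hence so is $M$ by \cite[4.4]{AG}. The complement of $U$ has codimension three and $\End(M)$ is Cohen--Macaulay, so $\mathrm H^1(U,\sEnd(M))=0$. Any self-extension of $M$ therefore splits over $U$, and the splitting extends since all three terms have depth at least two along the complement. Hence $\Ext^1_{\widehat R}(M,M)=0$.

Choose an injective homomorphism $\lambda\colon\Xi\to\bC$, and let $\partial$ be the derivation of $\widehat R$ with $\partial\chi^m=\lambda(m)\chi^m$. The rule $f\cdot(u,w)=(fu+\partial(f)w,fw)$ makes $M\oplus M$ into a self-extension of $M$. A splitting gives a $\bC$-linear map $\nabla\colon M\to M$ with $\nabla(fw)=f\nabla(w)+\partial(f)w$. This preserves each $\m^kM$, and its generalised eigenspaces define compatible $\bC$-gradings on the finite dimensional spaces $M/\m^kM$, for which $\chi^m$ has degree $\lambda(m)$.

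Lift a homogeneous basis of $M/\m M$ to elements of $M$ which are homogeneous modulo every $\m^k$. This gives a $\bC$-graded free $R$-module $F$ and a surjection $\widehat F\to M$ that is graded modulo every $\m^k$. Its kernel is closed, so contains the homogeneous components of each of its elements. These components lie in $F$, because each degree occurs in $F$ with finite multiplicity. Thus $M$ is the completion of a $\bC$-graded quotient of $F$. Splitting this quotient according to the cosets of $\lambda(\Xi)$, and shifting each piece, makes it $\Xi$-graded. It is modifying at the origin by faithful flatness, and so everywhere since it is graded.
\end{proof}

\subsection{Filtrations}\label{filtrations}
By a \emph{filtration} $F$ of a finite dimensional vector space $V$ we mean a decreasing chain $(F^p)_{p\in\bZ}$, equal to $V$ for $p\ll0$ and to zero for $p\gg0$. A basis $e_1,\dots,e_r$ is \emph{adapted} to $F$, with \emph{weights} $p_1,\dots,p_r$, if each $F^p$ is spanned by the $e_a$ with $p_a\geq p$. The degree of $F$ is $\sum p_a$.

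Any two filtrations $F,F'$ have a common adapted basis, and the list of pairs of weights $(p_a,q_a)$ is unique up to reordering. Set
\[
z(F,F'):=(p_a-q_a)_{a=1}^r\in\bZ^r,
\]
and write $\Var(F)$ and $\Cov(F,F')$ for the variance and covariance of the weights.

By \cite{K1,Pe}, the $\Xi$-graded reflexive $R$-modules of rank $r$ are exactly the modules
\[
M=\bigoplus_{m\in\Xi}\Bigl(\bigcap_vF_v^{-\langle m,v\rangle}\Bigr)\chi^m\subseteq V\otimes\bC[\Xi],
\]
where $\dim V=r$, and there is one filtration $F_v$ of $V$ for each of the $n^2$ indices $v$. Furthermore $c_1(M)=\sum(\deg F_v)D_v$, so $\slope(M)$ is represented by the matrix
\[
B_v:=(\deg F_v)/r.
\]
Subspaces and quotients of $V$ inherit filtrations. Subspaces give submodules, and the natural filtrations on $\End(V)$ give $\End_R(M)$. For any space $Q$ with $n^2$ filtrations, we write $\deg Q$ for the sum of their degrees. This is additive on short exact sequences.

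\subsection{A Surface Section}\label{surface}
Give all $x_i$ and $y_j$ degree one, and let $S$ be the intersection of $\Proj R\subset\bP^{2n-1}$ with a general linear $\bP^3$. Then $S$ misses the singular locus, and is a smooth surface of degree $n$. The divisor $D_v$ cuts out a line on $S$, which we denote by the same symbol. Two such lines meet if and only if their indices are adjacent. The lines in any one row form a hyperplane section, and so $D_v^2=2-n$.

\begin{lem}\label{chern}
Let $M$ be a $\Xi$-graded modifying module of rank $r$, with filtrations $F_v$, and let $\cE$ be the induced vector bundle on $S$. Then
\[
\frac{\ch_2(\sEnd\,\cE)}{r^2}=n\sum_v\Var(F_v)-\sum_{v\sim w}\Var z(F_v,F_w).
\]
\end{lem}
\begin{proof}
On the smooth locus $U$ of $X$, the module $M$ is a toric vector bundle. On each affine toric chart of $U$ it is a sum of line bundles $\cO(\sum_vp_{v,a}D_v)$, where the $p_{v,a}$ are the weights of a basis adapted to all the $F_v$ belonging to that chart \cite{K1}. The equivariant Chow ring of $U$ is the ring of piecewise polynomials on its fan \cite{Pa}, so identities in it can be checked chart by chart. In this way we obtain
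\[
\ch_2(\sEnd\,M)=2r\ch_2(M)-c_1(M)^2=r^2\sum_{v,w}\Cov(F_v,F_w)\,D_vD_w .
\]
Restricting to the punctured cone over $S$, and dividing by the scaling action, gives the same identity on $S$. There the last sum equals
\[
(2-n)\sum_v\Var(F_v)+2\sum_{v\sim w}\Cov(F_v,F_w).
\]
Finally $2\Cov(F_v,F_w)=\Var(F_v)+\Var(F_w)-\Var z(F_v,F_w)$, and each index is adjacent to $2n-2$ others.
\end{proof}

\section{Hermitian Models}

The filtrations $F_v$ will not in general have a common adapted basis, so their weights cannot be added and subtracted. In this section we replace them by operators, which can be.

Given a Hermitian inner product on $V$, let $\tau$ be the trace on $\End(V)$ divided by $\dim V$, and set $\langle A,A'\rangle:=\tau(A^*A')$ and $\|A\|^2:=\langle A,A\rangle$. For a filtration $F$, let $W(F)$ be the Hermitian operator that acts by $p$ on the orthogonal complement of $F^{p+1}$ in $F^p$. For $z\in\bR^r$, let $\mathsf{Conv}(z)$ be the convex hull of the Hermitian operators whose list of eigenvalues is $z$. This set is compact.

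\begin{lem}\label{majorise}
For any inner product and any two filtrations, $W(F)-W(F')$ belongs to $\mathsf{Conv}(z(F,F'))$.
\end{lem}
\begin{proof}
Let $c$ be the largest entry of $z=z(F,F')$. Then $F^p\subseteq F'^{\,p-c}$ for all $p$. Writing $\Pi$ for orthogonal projection, for $s\gg0$ we thus have
\[
W(F)=-s+\sum_{p>-s}\Pi(F^p)\leq-s+\sum_{p>-s}\Pi(F'^{\,p-c})=W(F')+c.
\]
So the largest eigenvalue of $W(F)-W(F')$ is at most $c$. Now apply this to the induced filtrations on $\bigwedge^kV$, whose operators are $W(F)$ and $W(F')$ acting as derivations. It shows that the sum of the $k$ largest eigenvalues of $W(F)-W(F')$ is at most the sum of the $k$ largest entries of $z$. Equality holds for $k=r$. By Rado's theorem \cite[Chapter 4]{MOA}, the list of eigenvalues is therefore a convex combination of permutations of $z$.
\end{proof}

We next choose the inner product. For a non-zero space $Q$ with $n^2$ filtrations, set $\mu(Q):=\deg Q/(n^2\dim Q)$, and call $Q$ \emph{stable} if $\mu(Q')<\mu(Q)$ for all proper non-zero subspaces $Q'$. The following is the Kempf--Ness theorem for a product of Grassmannians.

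\begin{thm}[\cite{KN,Tot,K2}]\label{balanced}
If $Q$ is stable, then there is an inner product on $Q$ for which $n^{-2}\sum_vW(F_v)$ is the scalar $\mu(Q)$.
\end{thm}

For an arbitrary $(V,F_v)$, take a subspace of least dimension among those that maximise $\mu$, pass to the quotient, and repeat. This produces a flag
\begin{equation}\label{flag}
0=V_0\subset V_1\subset\dots\subset V_s=V
\end{equation}
whose quotients $Q_\alpha=V_\alpha/V_{\alpha-1}$ are stable, with $\mu_\alpha:=\mu(Q_\alpha)$ non-increasing in $\alpha$. Write $r_\alpha:=\dim Q_\alpha$, and fix a splitting $V=\bigoplus Q_\alpha$.

\begin{prop}\label{model}
There is an inner product on $V$, and there are Hermitian operators $W_v$, such that the following hold.
\begin{enumerate}
\item\label{model 1} The eigenvalues of $W_v$ are the weights of $F_v$.
\item\label{model 2} $W_v-W_w\in\mathsf{Conv}(z(F_v,F_w))$ for all $v$ and $w$.
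\item\label{model 3} The $Q_\alpha$ are orthogonal, and $n^{-2}\sum_vW_v$ acts on $Q_\alpha$ by $\mu_\alpha$.
\end{enumerate}
\end{prop}
\begin{proof}
Give $V$ the orthogonal sum of the inner products from Theorem~\ref{balanced}, and let $\phi_t$ act on $Q_\alpha$ by $t^\alpha$. As $t\to\infty$, the filtration $\phi_tF_v$ converges to the direct sum of the filtrations that $F_v$ induces on the $Q_\alpha$. Set $W_v:=\lim W(\phi_tF_v)$, so that \eqref{model 1} and \eqref{model 3} hold. Since $z(\phi_tF_v,\phi_tF_w)=z(F_v,F_w)$ for all $t$, part \eqref{model 2} follows from Lemma~\ref{majorise} by passing to the limit.
\end{proof}

\begin{nota}\label{noise}
By \eqref{model 1}, $\tau(W_v)=B_v$. There is a unique decomposition
\[
W_{ij}=B_{ij}+W_0+L_i+K_j+N_{ij}
\]
into Hermitian operators such that $\sum_iL_i=\sum_jK_j=0$, and every row and column of $(N_{ij})$ sums to zero. Set
\[
\varepsilon_{vw}:=\tfrac1r|z(F_v,F_w)|^2-\|W_v-W_w\|^2,
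\]
where $|\cdot|$ is the Euclidean norm. By \eqref{model 2} and convexity, $\varepsilon_{vw}\geq0$. The two quantities to be estimated are
\[
\nu:=\bE_{i,j}\|N_{ij}\|^2\qquad\text{and}\qquad\varepsilon:=n^{-3}\sum_{v\sim w}\varepsilon_{vw}.
\]
\end{nota}

\section{The Cohen--Macaulay Bound}

Throughout this section, $M$ is a $\Xi$-graded modifying module of rank $r$, and we keep Notation~\ref{noise}. The aim is to bound $\nu+\varepsilon$ from above.

Let $P\subset R$ be generated by $2n-1$ general linear forms, the first $2n-4$ of which cut out $S$. Then $R$ is free over the polynomial ring $P$, with generators in degrees $0,\dots,n-1$. Being Cohen--Macaulay, $\End_R(M)$ is free too, say
\[
\End_R(M)\cong\bigoplus_{a=1}^{nr^2}P(-d_a).
\]
We compute the variance of the list $d=(d_a)$, and then bound it from below.

\begin{lem}\label{variance}
The list $d$ has mean $(n-1)/2$, and
\[
\Var(d)=\frac{n^2-1}{12}+2n^2\bigl(\|W_0\|^2-\nu-\varepsilon\bigr).
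\]
\end{lem}
\begin{proof}
As $c_1(\sEnd\,\cE)=0$, Riemann--Roch on $S$ gives an identity of polynomials in $t$,
\[
\sum_a\binom{t-d_a+2}{2}=\chi(S,\sEnd\,\cE(t))=r^2\sum_{u=0}^{n-1}\binom{t-u+2}{2}+\ch_2(\sEnd\,\cE).
\]
Comparing linear terms gives the mean, and then comparing constant terms gives
\begin{equation}\label{RR}
\Var(d)=\frac{n^2-1}{12}+\frac{2\ch_2(\sEnd\,\cE)}{nr^2}.
\end{equation}
Set $W'_v:=W_v-B_v$, $\ell:=\bE_i\|L_i\|^2$ and $\kappa:=\bE_j\|K_j\|^2$. Then $\Var(F_v)=\|W_v'\|^2$. Since $z(F_v,F_w)$ has mean $B_v-B_w$, also $\Var z(F_v,F_w)=\|W'_v-W'_w\|^2+\varepsilon_{vw}$. The vanishing sums in Notation~\ref{noise} give
\begin{align*}
n\sum_v\|W'_v\|^2&=n^3\bigl(\|W_0\|^2+\ell+\kappa+\nu\bigr),\\
\sum_{v\sim w}\|W'_v-W'_w\|^2&=n^3(\kappa+\nu)+n^3(\ell+\nu),
\end{align*}
where the last two terms come from rows and columns respectively. By Lemma~\ref{chern}, it follows that $\ch_2(\sEnd\,\cE)=r^2n^3(\|W_0\|^2-\nu-\varepsilon)$. Now substitute into \eqref{RR}.
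\end{proof}

The term $\|W_0\|^2$ measures the instability of $M$, and it can be arbitrarily large. The next lemma cancels it.

\begin{lem}\label{instability}
$\Var(d)\geq2n^2\|W_0\|^2$.
\end{lem}
\begin{proof}
Let $\theta_1\geq\theta_2\geq\cdots$ be the numbers $(n-1)/2-d_a$, in order. They sum to zero. We first claim that every subspace $\Omega\subseteq\End(V)$ satisfies
\begin{equation}\label{subspace}
\deg\Omega\leq\theta_1+\dots+\theta_{k},\qquad\text{where } k=n\dim\Omega.
\end{equation}
Indeed, $\Omega$ defines a graded submodule of $\End_R(M)$, of rank $k$ over $P$. Compare this with $\Omega\otimes R$, inside $\Omega\otimes\bC[\Xi]$. The two agree away from the $D_v$, their relative length along $D_v$ is the degree of the $v$th filtration of $\Omega$, and each $D_v$ maps isomorphically onto a hyperplane in $\Spec P$. Hence the submodule defines a sheaf of degree $\deg\Omega-k(n-1)/2$ on $\Proj P$. But a rank $k$ subsheaf of $\bigoplus\cO(-d_a)$ embeds into the sum of some $k$ of the summands, and this proves \eqref{subspace}.

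For $t\in\bR$, let $V^t$ be the step $\bigoplus_{\mu_\alpha\geq t}Q_\alpha$ of the flag \eqref{flag}. For $c\in\bR$, consider
\[
\Omega_c:=\{\phi\in\End(V)\mid\phi(V^t)\subseteq V^{t+c}\text{ for all }t\}.
\]
For each $v$ there is a basis adapted to both $F_v$ and \eqref{flag}, and in this basis $\Omega_c$ is spanned by elementary matrices. It follows that
\[
\dim\Omega_c=\sum_{\mu_\beta-\mu_\alpha\geq c}r_\alpha r_\beta,
\qquad
\deg\Omega_c=n^2\sum_{\mu_\beta-\mu_\alpha\geq c}r_\alpha r_\beta(\mu_\beta-\mu_\alpha).
\]
Let $\omega_1\geq\omega_2\geq\cdots$ be the list of length $nr^2$ to which each pair $(\alpha,\beta)$ contributes $nr_\alpha r_\beta$ copies of $n(\mu_\beta-\mu_\alpha)$. This also sums to zero. Applying \eqref{subspace} to the $\Omega_c$ shows that $\sum_{a\leq k}\omega_a\leq\sum_{a\leq k}\theta_a$ whenever $\omega_k>\omega_{k+1}$. Summation by parts gives $\sum\omega_a^2\leq\sum\omega_a\theta_a$, and so $\sum\omega_a^2\leq\sum\theta_a^2$ by Cauchy--Schwarz. Dividing by $nr^2$,
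\[
\Var(d)\geq n^2\sum_{\alpha,\beta}\frac{r_\alpha r_\beta}{r^2}(\mu_\beta-\mu_\alpha)^2.
\]
By Proposition~\ref{model}\eqref{model 3}, $W_0$ acts on $Q_\alpha$ by $\mu_\alpha-\mu(V)$, so the right hand side equals $2n^2\|W_0\|^2$.
\end{proof}

Combining the two lemmas gives the required bound.

\begin{prop}\label{upper}
$\nu+\varepsilon\leq\frac{1}{24}\bigl(1-\frac1{n^2}\bigr)$.
\end{prop}

\begin{exa}
When $n=2$, the variety $X$ is the ordinary double point and the bound is $1/32$. For $M=R\oplus R(D_{11})$ one finds $\varepsilon=0$ and $\nu=1/64$. Adding the summand $R(2D_{11})$ raises $\nu$ to $1/24$, in agreement with the fact that the enlarged module is not modifying.
\end{exa}

\section{Rounding Errors}

We now use the fact that the vectors $z(F_v,F_w)$ have integer entries, and prove Theorem~\ref{main intro}. This requires the following inequality of Wilker type.

\begin{lem}\label{scalar}
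The function $f(x)=x^2+x\sin2x-1+\cos2x$ is non-negative on $\bR$.
\end{lem}
\begin{proof}
Since $f(x)\to\infty$ as $|x|\to\infty$, it is enough to check the zeros of
\[
f'(x)=2\cos x\,(2x\cos x-\sin x).
\]
If $\cos x=0$, then $f(x)=x^2-2\geq\pi^2/4-2>0$. If $\sin x=2x\cos x$, then $x\sin2x=\sin^2x$, and so $f(x)=x^2-\sin^2x\geq0$.
\end{proof}

\begin{lem}\label{operator}
Let $z\in\bZ^r$ and $W\in\mathsf{Conv}(z)$. Then for every Hermitian operator $A$,
\[
\pi^2\Bigl(\|W-A\|^2+\tfrac1r|z|^2-\|W\|^2\Bigr)-\pi\langle W-A,\sin2\pi A\rangle\geq1-\tau(\cos2\pi A).
\]
\end{lem}
\begin{proof}
The left hand side is an affine function of $W$, so we may assume that $W$ has eigenvalues $z$. Then $\|W\|^2=|z|^2/r$. Let $W=\sum k\,\Pi_k$ and $A=\sum a\,\Pi'_a$ be the spectral decompositions. Each $k$ is an integer, so Lemma~\ref{scalar} with $x=\pi(k-a)$ reads
\[
\pi^2(k-a)^2-\pi(k-a)\sin2\pi a\geq1-\cos2\pi a.
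\]
Multiply by $\tau(\Pi_k\Pi'_a)=\|\Pi_k\Pi'_a\|^2\geq0$, and sum over $k$ and $a$.
\end{proof}

\begin{thm}\label{main}
If $M$ is a modifying module over $R$ or $\widehat R$, then $\eta(\slope(M))>1/64$.
\end{thm}
\begin{proof}
By Proposition~\ref{gradable} we may assume that $M$ is a $\Xi$-graded $R$-module, and use Notation~\ref{noise}. Write
\[
\rho_{ik}:=\bE_j\,\ee(B_{ij}-B_{kj}),\qquad\text{so that}\qquad\eta:=\eta(B)=\bE_{i,k}|\rho_{ik}|.
\]
Consider the operators $A_{ikj}:=B_{ij}-B_{kj}+L_i-L_k$, which satisfy
\[
W_{ij}-W_{kj}-A_{ikj}=N_{ij}-N_{kj}.
\]
They depend on $j$ only through a scalar, and so
\begin{equation}\label{factor}
\ee(A_{ikj})=\ee(B_{ij}-B_{kj})\,\ee(L_i-L_k),
\end{equation}
where the second factor is unitary and independent of $j$.

By Proposition~\ref{model}\eqref{model 2}, we can apply Lemma~\ref{operator} to $W=W_{ij}-W_{kj}$ and $A=A_{ikj}$. Averaging over all $i,k,j$ gives
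\begin{equation}\label{three}
\pi^2I_1-\pi I_2\geq1-I_3,
\end{equation}
where
\begin{align*}
I_1&:=\bE_{i,k,j}\bigl(\|N_{ij}-N_{kj}\|^2+\varepsilon_{(i,j)(k,j)}\bigr),\\
I_2&:=\bE_{i,k,j}\langle N_{ij}-N_{kj},\sin2\pi A_{ikj}\rangle,\\
I_3&:=\bE_{i,k,j}\,\tau(\cos2\pi A_{ikj}).
\end{align*}
We estimate these in turn.

\medskip\emph{Step 1}: The columns of $(N_{ij})$ sum to zero, so the first term of $I_1$ averages to $2\nu$. In the second term each adjacent pair occurs at most twice, and $\varepsilon_{vv}=0$. Hence by Proposition~\ref{upper},
\[
I_1\leq2\nu+2\varepsilon\leq1/12.
\]

\medskip\emph{Step 2}: Since $A_{kij}=-A_{ikj}$, we have $I_2=2\,\bE_{i,j}\langle N_{ij},\bE_k\sin2\pi A_{ikj}\rangle$. The operator $\bE_k\sin2\pi A_{ikj}$ is the imaginary part of $\bE_k\,\ee(A_{ikj})$, so its norm is no larger. By \eqref{factor},
\[
\bE_{i,j}\bigl\|\bE_k\,\ee(A_{ikj})\bigr\|^2=\bE_{i,k,l}\;\rho_{kl}\,\bigl\langle\ee(L_i-L_k),\ee(L_i-L_l)\bigr\rangle\leq\eta.
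\]
Thus $|I_2|\leq2\sqrt{\nu\eta}\leq\sqrt{\eta/6}$, by Cauchy--Schwarz and Proposition~\ref{upper}.

\medskip\emph{Step 3}: Again by \eqref{factor}, $I_3$ is the real part of $\bE_{i,k}\,\rho_{ik}\,\tau(\ee(L_i-L_k))$, and so $I_3\leq\eta$.

\medskip
Substituting these into \eqref{three},
\[
1\leq\frac{\pi^2}{12}+\pi\sqrt{\frac{\eta}{6}}+\eta.
\]
If $\eta\leq1/64$, then the right hand side is less than $0.8225+0.1604+0.0157<1$, which is a contradiction.
\end{proof}

\section{Empty Alcoves}

To pass from points to alcoves, we show that a typical alcove is so small that $\eta$ is almost constant on it.

\subsection{The Size of an Alcove}
For a real matrix $B$, let $\beta^{ik}_j\in[0,1)$ be the fractional part of $B_{ij}-B_{kj}$. Regarding $\beta^{ik}$ as a list indexed by $j$, set
\[
\delta(B):=\bE_{i,k,l}\ \sup_{s,t}\ \bigl|\Cov\bigl(\mathbf 1[\beta^{ik}\geq s],\mathbf 1[\beta^{il}\geq t]\bigr)\bigr|,
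\]
where $\mathbf 1[\,\cdot\,]$ denotes the indicator function.

\begin{lem}\label{small}
Suppose that $B$ lies in an alcove, and that $B'$ lies in the closure of the same alcove. Then $\eta(B')\leq\eta(B)+18\sqrt{\delta(B)}$.
\end{lem}
\begin{proof}
Choose the matrix representing $B'$ so that all rows and columns of $H:=B'-B$ sum to zero. Set $h^{ik}_j:=H_{ij}-H_{kj}$. Then each list $h^{ik}$ has mean zero, and $H_{ij}=\bE_k\,h^{ik}_j$.

Fix $i\neq k$, and drop the superscripts. Since $B$ lies on no wall, the $\beta_j$ are distinct. If $\beta_j>\beta_l$, then \eqref{minor} has fractional part $\beta_j-\beta_l$, and replacing $B$ by $B'$ changes it by $h_j-h_l$. The assumption on $B'$ therefore gives
\[
0\leq(\beta_j+h_j)-(\beta_l+h_l)\leq1.
\]
So both $\beta+h$ and $\beta$ are non-decreasing functions of $\beta$, each with total increase at most one. Their difference can thus be written as
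\[
h=\text{constant}+\sum_sc_s\mathbf 1[\beta\geq s],\qquad\text{with}\quad\sum_s|c_s|\leq2.
\]
This is also true when $i=k$, since then $h=0$. It follows that
\[
\bE_{i,j}H_{ij}^2=\bE_{i,k,l}\Cov(h^{ik},h^{il})\leq4\delta(B).
\]
Since $\bE_{i,k,j}(h^{ik}_j)^2=2\,\bE_{i,j}H_{ij}^2$, we conclude from \eqref{eta} that
\[
\eta(B')-\eta(B)\leq2\pi\,\bE_{i,k,j}|h^{ik}_j|\leq2\pi\sqrt{8\delta(B)}\leq18\sqrt{\delta(B)}.\qedhere
\]
\end{proof}

\begin{thm}\label{empty}
There is a constant $c>0$ such that, for all large $n$, the alcoves whose closure contains the slope of a modifying module over $R$ or $\widehat R$ cover a subset of $\bT_n$ of Haar measure at most $\exp(-cn^2)$.
\end{thm}
\begin{proof}
Choose the entries of $B$ independently and uniformly in $[0,1)$. Then the image of $B$ in $\bT_n$ is Haar distributed, and almost surely it lies on no wall. By Theorem~\ref{main} and Lemma~\ref{small}, the closure of its alcove contains no slope provided that
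\begin{equation}\label{event}
\eta(B)\leq\frac1{128}\qquad\text{and}\qquad18\sqrt{\delta(B)}\leq\frac1{128}.
\end{equation}

Both $\eta(B)$ and $\delta(B)$ have expectation tending to zero as $n\to\infty$. For $\eta$, this is because $|\bE_j\,\ee(B_{ij}-B_{kj})|^2$ has expectation $1/n$ when $i\neq k$. For $\delta$, note that if $i,k,l$ are distinct then the $n$ points $(\beta^{ik}_j,\beta^{il}_j)$ are independent and uniform in the unit square, so the corresponding supremum tends to zero in expectation by the Glivenko--Cantelli theorem. The remaining triples form a proportion at most $3/n$.

Changing one entry of $B$ affects a proportion at most $2/n$ of the terms of $\eta$, each by at most $2/n$. Likewise it affects a proportion at most $3/n$ of the terms of $\delta$, each by at most $3/n$. Now McDiarmid's inequality \cite{M} states that a function of $N$ independent variables, which changes by at most $b$ when any one variable is changed, exceeds its expectation by $t$ with probability at most $\exp(-2t^2/Nb^2)$. Taking $N=n^2$ and $b=9/n^2$ shows that \eqref{event} fails with probability at most $\exp(-cn^2)$, for some $c>0$ and all large $n$.
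\end{proof}

\subsection{Windows}
The geometric statement now follows easily.

\begin{cor}\label{no windows}
Let $X'\to X$ be a toric crepant resolution, and suppose that $B$ lies in an alcove whose closure contains no slope of a modifying module. Then every non-zero vector bundle $\cV$ on $X'$ that is grade restricted at $B$ has $\Ext^{>0}(\cV,\cV)\neq0$.
\end{cor}
\begin{proof}
Suppose that $\Ext^{>0}(\cV,\cV)=0$. By Grothendieck duality and crepancy, the module $\End(\cV)$ is isomorphic to its own derived $R$-dual, so it is Cohen--Macaulay. The resolution is small, so $\Cl(X')=\Cl(R)$, and $M:=\mathrm H^0(X',\cV)^{**}$ satisfies $\End_R(M)\cong\End(\cV)$. Thus $M$ is modifying, of slope $B':=c_1(\cV)/\rk\cV$.

Up to sign, the intersection numbers with the flopping curves $C$ are exactly the functions \eqref{minor}. The number $B'\cdot C$ is the mean of the degrees of the summands of $\cV|_C$, so it lies between $\lfloor B\cdot C\rfloor$ and $\lceil B\cdot C\rceil$. Hence $B'$ lies in the closure of the alcove of $B$, which is a contradiction.
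\end{proof}

\section{Application: Maximal Orders}

Fix $n\geq64$, and let $G:=(\bZ/n)^2$ act on $X$ by cyclically permuting the $x_i$ and, separately, the $y_j$. Let it act freely on $Z:=(\bC^*)^2$ through pairs of $n$th roots of unity, and set
\[
\widetilde Y:=X\times Z,\qquad Y:=\widetilde Y/G,\qquad\bL:=\bC(\widetilde Y),\qquad\bK:=\bC(Y).
\]
The quotient map is \'etale, so $Y$ has terminal hypersurface singularities. We identify $\Cl(\widetilde Y)$ with $\Cl(R)$. Since $G$ permutes the $D_v$ transitively and their sum is principal,
\begin{equation}\label{no invariants}
\Cl(R)_{\bQ}^G=0.
\end{equation}

Let $b\in\Cl(R)_{\bQ}$ be the class of the matrix $(ij/n)_{1\leq i,j\leq n}$. Translating the indices changes $ij/n$ by an integer, a function of $i$ and a function of $j$. Hence for each $g\in G$ we can choose an integral combination $C_g$ of the $D_v$ whose class is $gb-b$, with $C_1=0$. As $\Cl(R)$ is torsion-free, there are unique Laurent monomials $a_{g,h}$ such that
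\[
C_g+gC_h-C_{gh}=\ddiv(a_{g,h}).
\]
By uniqueness they form a $2$-cocycle, and so define a crossed product
\[
A_0:=\bigoplus_{g\in G}\bL\,u_g,\qquad u_gu_h=a_{g,h}u_{gh}.
\]
Let $\alpha\in\operatorname{Br}\bK$ be the class of $A_0^{\mathrm{op}}$. The subsheaf $\bigoplus_g\cO_{\widetilde Y}(C_g)u_g$ is an order in $A_0$. Over the smooth locus of $Y$ it is a crossed product of line bundles for an \'etale Galois cover, and so is Azumaya. Thus $\alpha$ is unramified on the smooth locus.

\begin{thm}\label{orders}
No central simple $\bK$-algebra of class $\alpha$ contains a Cohen--Macaulay maximal $\cO(Y)$-order.
\end{thm}
\begin{proof}
Any such algebra has the form $A=\End_{A_0}(V)$ for a non-zero left $A_0$-module $V$. Then $A\otimes_{\bK}\bL=\End_{\bL}(V)$, on which $g\in G$ acts as conjugation by $u_g$. Suppose that $\Lambda\subset A$ is a Cohen--Macaulay maximal order, and let $\widetilde\Lambda\subset\End_{\bL}(V)$ be its pullback to $\widetilde Y$, which is again Cohen--Macaulay.

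Maximal orders over a discrete valuation ring are all conjugate, and $\alpha$ is unramified in codimension one, so $\Lambda$ is Azumaya in codimension one. The same then holds for $\widetilde\Lambda$, which being reflexive is therefore maximal. By \cite[\S4]{AG}, $\widetilde\Lambda=\End(M)$ for some reflexive lattice $M\subset V$.

We next compute the slope of $M$. Since $\widetilde\Lambda$ is $G$-stable, each $u_gM$ is another reflexive $\widetilde\Lambda$-lattice in $V$. At a height one prime any two such lattices are proportional, so $u_gM=M(E_g)$ for a unique Weil divisor $E_g$ on $\widetilde Y$. The relation $u_gu_h=a_{g,h}u_{gh}$ gives
\[
E_g+gE_h-E_{gh}=-\ddiv(a_{g,h}).
\]
Thus $E_g+C_g$ is a $1$-cocycle with values in the group of Weil divisors. That group is a permutation module, so its first cohomology vanishes, and $E_g+C_g=gD-D$ for some divisor $D$. On the other hand $u_g$ is $g$-semilinear, so $c_1(u_gM)=g\,c_1(M)$. Hence
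\[
g\slope(M)-\slope(M)=[E_g]=g([D]-b)-([D]-b)
\]
for all $g$, and by \eqref{no invariants} it follows that $\slope(M)=[D]-b$.

By generic flatness, the restriction $M_z$ of $M$ to a general fibre $X\times\{z\}$ is reflexive and has the same slope, and $\End_R(M_z)$ is the restriction of $\widetilde\Lambda$. The fibre is cut out by a regular sequence, so $M_z$ is a modifying $R$-module. But
\[
\eta(\slope(M_z))=\eta(-b)=1/n\leq1/64,
\]
contradicting Theorem~\ref{main}.
\end{proof}

\end{document}
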